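\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Usl}{U_q(\mathfrak{su}_2)}
\newcommand{\saw}{\mathbf{saw}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{\bf Link invariants and the Askey--Wilson algebra:\\ a complete set of relations}
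\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Tangles made of $n$ strands of arbitrary spins, encircled by loops of spin $1/2$, are considered. All the linear relations that the $SU(2)$ Chern--Simons and Reshetikhin--Turaev invariants impose on them are determined, both for $q$ not a root of unity and at integer coupling. For $q$ not a root of unity, the skein relations need only be supplemented by relations on at most three strands and, if the largest spin occurs once, by a single further relation. It follows that, for every spin $s$, the kernel of the braid group algebra acting on $V_s^{\otimes n}$ is generated on six strands. A conjecture of Cramp\'e, Vinet and Zaimi on threefold tensor products is proved for each triple of spins outside a finite set of values of $q$, and an example shows that this set can be non-empty.

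\section{Introduction}

This paper determines every relation that the Chern--Simons and Reshetikhin--Turaev link invariants impose on the tangle diagrams attached to the Askey--Wilson algebra, for any number of strands and any spins.

The Wilson loops of the $SU(2)$ Chern--Simons (CS) theory \cite{Wit,Gua} and the Reshetikhin--Turaev (RT) construction for $\Usl$ \cite{RT} give invariants of framed links colored by spins. Cramp\'e, Vinet and Zaimi \cite{CVZ} considered three colored strands, some of them surrounded by a loop of spin $1/2$. Their main theorems state that both invariants obey, on these diagrams, the relations of the special Askey--Wilson (AW) algebra, a version of Zhedanov's algebra \cite{Zh}. These relations do not depend on the spins, and they are far from complete once the spins are fixed. The extensions to $n$ strands and to integer coupling are proposed in the conclusion of \cite{CVZ}.

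The relations that do not depend on the spins are now understood for all $n$. Cooke and Lacabanne \cite{CL} identified the higher rank AW algebra with the Kauffman bracket skein algebra $\cS_n$ of a disc with $n$ holes (see also \cite{CFPR}). Chen \cite{Chen} proved that $\cS_n$ is defined by relations involving at most six holes.

Less is known about the relations that depend on the spins. Finding them amounts to presenting the centralizer of $\Usl$ in $V_{j_1}\otimes\dots\otimes V_{j_n}$ as a quotient of $\cS_n$. For $n=3$, a presentation is conjectured in \cite{CVZ2} and checked there for three equal spins at most $3/2$ and for the spins $(j,\frac12,\frac12)$. Cramp\'e, Poulain d'Andecy, Vinet and Zaimi \cite{CPVZ} obtained a different presentation for any three equal spins. They also stated the expectation that, for $n$ equal spins, relations on a bounded number of strands should suffice. This is classical for spin $1/2$ and is known for spin $1$ \cite{LZ2}. For arbitrary spins, Flores and Peltola \cite{FP} found generators of the centralizer, and all their relations in special cases.

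We solve the problem for all $n$ and all spins. Theorem \ref{thm:CS} gives a finite and complete list of relations, valid both when $q$ is not a root of unity and at integer coupling. Theorem \ref{thm:RT}, the main result, gives a much shorter list in the first case. When the largest spin occurs only once, it has $2n$ elements. We deduce the locality expected in \cite{CPVZ}, with a bound of six strands for every spin (Corollary \ref{coro:braid}). We also deduce the conjecture of \cite{CVZ2} outside finitely many values of $q$, and show that it can fail at a value which is not a root of unity (Theorem \ref{thm:conj}).

The strategy is to diagonalize the loop around two strands and to show that, on each eigenspace, these strands can be replaced by a single one. This is done by shortening paths of eigenvalues. The path method comes from \cite{CPVZ}, where it is carried out on three strands with explicit coefficients. Here two skein identities replace those coefficients and make it work for any $n$. The short list is then obtained by deforming one spin.

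The paper is arranged in the following way. Section \ref{sec:prelim} fixes the conventions. Section \ref{sec:diag} introduces the AW diagrams and the reduction along a curve. Section \ref{sec:CS} gives the first list of relations. Section \ref{sec:RT} gives the second one and its consequences, and Section \ref{sec:concl} lists some remaining questions. Two technical proofs are placed in Appendices \ref{app:F1} and \ref{app:singlet}.

\section{Link invariants and skein algebra}\label{sec:prelim}

This section collects the standard material used later.

\subsection{Spins and link invariants}

Fix a non-zero complex number $q^{1/2}$. We consider two cases.
\begin{itemize}
\item In the \emph{generic case}, $q$ is not a root of unity, the spins are $0,\frac12,1,\dots$, and
\[J(a,b)=\{|a-b|,\,|a-b|+1,\dots,a+b\}.\]
\item In the \emph{integer coupling case}, $q^{1/2}=\exp(-i\pi/2\kappa)$ for an integer $\kappa\geq3$, the spins are $0,\frac12,\dots,\frac\kappa2-1$, and $J(a,b)$ stops at $\min(a+b,\kappa-2-a-b)$.
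\end{itemize}
Let $\cC$ be the Temperley--Lieb category with loop value $-q-q^{-1}$, completed under direct sums and summands. At integer coupling we take its quotient by the negligible morphisms. Let $V_j$ be the image of the Jones--Wenzl projector $f_{2j}$. The category $\cC$ is a semisimple ribbon category with simple objects $V_j$, its trace pairing is non-degenerate, and $V_a\otimes V_b=\bigoplus_{c\in J(a,b)}V_c$ \cite{KL,Tur}. In the generic case it is the braided category of spin representations of $\Usl$.

The RT invariant is the evaluation in $\cC$, up to a sign for each closed component. This sign is $-1$ for a loop of spin $1/2$ with zero framing. The CS expectation values are determined by a cabling recursion and by their expression through the Kauffman bracket \cite[Propositions 4.2 and 4.3]{CVZ}. We take these rules as their definition. The RT invariant obeys the same rules \cite{KM}, so the two invariants coincide.

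We use the notation
\begin{equation}
\chi_a=q^{2a+1}+q^{-2a-1},\qquad P_{a,b}(x)=\prod_{c\in J(a,b)}(x-\chi_c).
\end{equation}
A spin is called \emph{extremal} if it is $0$ or, at integer coupling, $\frac\kappa2-1$. In both cases $q^4\neq1$, and the numbers $\chi_a$ attached to the spins are distinct. For spins $a,b$ with $a-b\in\mathbb Z$, one also has
\begin{gather}
(\chi_b-\chi_{a+1})(\chi_b-\chi_{a-1})\neq0\quad\text{unless $b=a\pm1$, or $b=a$ is extremal},\label{eq:N1}\\
\chi_{a+1}-\chi_{a-1}=(q^2-q^{-2})(q^{2a+1}-q^{-2a-1})\neq0.\label{eq:N2}
\end{gather}

\subsection{Skein algebra}

Let $D_n$ be a disc with $n$ holes, placed at the vertices of a convex polygon and numbered cyclically. The skein algebra $\cS_n$ is spanned by the framed links in $D_n\times[0,1]$, modulo the Kauffman relations with coefficients $q^{\pm1/2}$. The product is given by stacking. For a simple closed curve $u$, put $C(u)=-u\in\cS_n$.

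For a non-empty set $I$ of holes, let $C_I=C(u)$, where $u$ bounds a thin neighbourhood of the convex hull of $I$. Unions are written by juxtaposition, so that $C_{2X}=C_{\{2\}\cup X}$. The $C_I$ generate $\cS_n$, and those with $|I|\leq3$ suffice \cite{Bu,PS}. The elements $C_i$ and $C_{1\dots n}$ are central. The braid group $B_n$ acts on $\cS_n$ by automorphisms, and the rotation of the polygon shifts all the labels of the $C_I$ cyclically.

By \cite{BP}, $\cS_3$ is the special AW algebra $\saw(3)$. We orient the disc as in \cite{CVZ} and write $[x,y]_q=qxy-q^{-1}yx$. The defining relations are then
\begin{align}
&[C_{12},C_{23}]_q+(q^2-q^{-2})C_{13}=(q-q^{-1})\omega_{13},&&\omega_{13}=C_1C_3+C_2C_{123},\label{eq:AW1}\\
&[C_{23},C_{13}]_q+(q^2-q^{-2})C_{12}=(q-q^{-1})\omega_{12},&&\omega_{12}=C_1C_2+C_3C_{123},\label{eq:AW2}\\
&[C_{13},C_{12}]_q+(q^2-q^{-2})C_{23}=(q-q^{-1})\omega_{23},&&\omega_{23}=C_2C_3+C_1C_{123},\label{eq:AW3}
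\end{align}
and
\begin{multline}
qC_{12}C_{23}C_{13}+q^2C_{12}^2+q^{-2}C_{23}^2+q^2C_{13}^2-q\omega_{12}C_{12}-q^{-1}\omega_{23}C_{23}-q\omega_{13}C_{13}\\
=\chi_0^2-C_1^2-C_2^2-C_3^2-C_{123}^2-C_1C_2C_3C_{123}.\label{eq:AW4}
\end{multline}
They remain true in $\cS_n$ when $1,2,3$ are replaced by three non-empty sets of holes, each of which precedes the next.

\section{Askey--Wilson diagrams on $n$ strands}\label{sec:diag}

In this section the problem is recast as the computation of a kernel, and the two main tools are set up.

\subsection{Diagrams and their evaluation}

Fix spins $\bj=(j_1,\dots,j_n)$ and pass a vertical strand of spin $j_i$ through the $i$-th hole. The \emph{AW diagram} attached to $C_I$ consists of these strands and of a loop of spin $1/2$ along the curve of $C_I$. For $n=3$ these are the diagrams $\mathbb A_I$ of \cite{CVZ}. Evaluation in $\cC$ gives an algebra homomorphism
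\begin{equation}
\rho_\bj:\cS_n\longrightarrow Z_\bj:=\End_\cC(V_{j_1}\otimes\dots\otimes V_{j_n}).
\end{equation}
Thanks to the sign in $C(u)$, it sends $C_I$ to the RT operator of its diagram. The operator $\rho_\bj(C_{1\dots k})$ is the intermediate Casimir element: it equals $\chi_a$ where the first $k$ strands have total spin $a$. The action of a braid on $\cS_n$ corresponds to a permutation of the spins followed by conjugation with the operator of that braid.

We now describe a spanning set adapted to all the maps $\rho_\bj$ at once. Cut off each hole by an arc with both ends on the outer boundary. This divides $D_n$ into $n$ \emph{pockets}, with one hole each, and a central disc. Let $\bm=(m_1,\dots,m_n)$ be a list of integer spins. In the $i$-th pocket, draw $m_i$ parallel arcs around the hole and attach $f_{2m_i}$ to their $2m_i$ ends. In the central disc, put a representative $T$ of an element of a fixed basis of $\Hom_\cC(V_0,V_{m_1}\otimes\dots\otimes V_{m_n})$. Denote the result by $Y_{\bm,T}\in\cS_n$. This is a variant of the usual spin network basis of a handlebody.

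\begin{prop}\label{prop:Y}
(a) The operators $\rho_\bj(Y_{\bm,T})$ with $m_i\in J(j_i,j_i)$ for all $i$ form a basis of $Z_\bj$. In particular, $\rho_\bj$ is surjective.

(b) In the generic case, the $Y_{\bm,T}$ span $\cS_n$ over $\bC[C_1,\dots,C_n]$, and $\rho_\bj(Y_{\bm,T})=0$ if $m_i>2j_i$ for some $i$.
\end{prop}
\begin{proof}
A pocket with $m$ arcs and a strand of spin $j$ defines a morphism $y_m:V_m\to V_j\otimes V_j$. The operator $\rho_\bj(Y_{\bm,T})$ is the image of $(y_{m_1}\otimes\dots\otimes y_{m_n})\circ T$ under a fixed isomorphism $\Hom_\cC(V_0,\bigotimes_i V_{j_i}\otimes V_{j_i})\to Z_\bj$, made of braidings and dualities. This gives the vanishing in (b). It also reduces (a) to the claim that $y_m\neq0$ for $m\in J(j,j)$.

Before negligible morphisms are removed, $y_m$ is a multiple of the trivalent vertex, and this vertex is non-zero in $\cC$. It is thus enough to show that $y_m$ is a non-zero map of $\Usl$-modules. Up to dualities, $y_m$ is the double braiding $\mathcal R_{21}\mathcal R_{12}$ on $W\otimes V_j$, where $W=V_{1/2}^{\otimes m}$, with $f_{2m}$ applied to $W^*\otimes W$. The projector fixes the vectors of extreme weight. So it suffices to consider the matrix element of $\mathcal R_{21}\mathcal R_{12}$ from the highest to the lowest weight vector of $W$. Recall that
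\[
\mathcal R=\sum_{k}\frac{(q-q^{-1})^k}{[k]_q!}\,q^{-k(k+1)/2}(F\otimes E)^k(q^{kH}\otimes q^{-kH})q^{2H\otimes H},\qquad [k]_q=\frac{q^k-q^{-k}}{q-q^{-1}},
\]
where only $k\leq 2j$ is needed. By weight, the only contribution comes from the term $k=m$ of $\mathcal R_{12}$ and the term $k=0$ of $\mathcal R_{21}$. The matrix element is therefore $E^m$ times an invertible diagonal operator. It is non-zero on $V_j$ because $m\leq2j$ and $[2j]_q!\neq0$.

It remains to prove the spanning statement. A multicurve can be isotoped so that the $i$-th pocket contains only loops around the hole and $m_i$ parallel arcs around it. The element $1-f_{2m_i}$ is a combination of diagrams with fewer than $2m_i$ through strands. Hence the projectors can be inserted modulo multicurves with smaller $\sum m_i$, and induction concludes the proof.
\end{proof}

In the generic case the surjectivity also follows from \cite{FP}; see \cite{CVZ2} for $n=3$ and \cite{LZ} for equal spins.

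\begin{defi}
A linear combination of products of AW diagrams is \emph{invisible} if, for every colored framed tangle closing the strands, the corresponding combination of link invariants vanishes.
\end{defi}

\begin{coro}\label{coro:invisible}
A combination is invisible if and only if the element of $\cS_n$ that it defines belongs to $\ker\rho_\bj$.
\end{coro}
\begin{proof}
The invariant of a closure of $x$ is the quantum trace of $\rho_\bj(x)z$, where $z\in Z_\bj$ is the operator of the closing tangle. These operators span $Z_\bj$ by Proposition \ref{prop:Y}, and the trace pairing is non-degenerate.
\end{proof}

\subsection{Reduction along a curve}

Let $\gamma$ be the curve of $C_{12}$. Let $F_m\subset\cS_n$ be the span of the link diagrams meeting $\gamma$ in at most $2m$ points, so that $F_mF_{m'}\subset F_{m+m'}$. Every $C_I$ belongs to $F_1$, hence $F_1$ generates $\cS_n$. The subalgebra $F_0$ commutes with $C_{12}$. It is generated by $C_1$, $C_2$ and the skein algebra of the outside of $\gamma$, which is a copy of $D_{n-1}$ with holes $\gamma,3,\dots,n$.

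\begin{prop}\label{prop:two}
For all $u,v\in F_1$,
\begin{align}
C_{12}^2u-(q^2+q^{-2})C_{12}uC_{12}+uC_{12}^2+(q^2-q^{-2})^2u&\in F_0,\label{eq:K1}\\
C_{12}uv-(q^2+q^{-2})uC_{12}v+uvC_{12}&\in F_1.\label{eq:K2}
\end{align}
\end{prop}
\begin{proof}
We may assume that $u$ and $v$ are diagrams which each cross an annulus around $\gamma$ in two radial arcs. Suppose that a diagram has $2m$ radial arcs in the annulus. Superimpose $\gamma$ and resolve the $2m$ new crossings. Two of the states join each inner endpoint to the next outer endpoint, or each to the previous one. Every other state has an arc that turns back, and lies in $F_{m-1}$.

Let $t_k$ be the diagram $u$ with its endpoints shifted $k$ steps in this way. With a suitable direction for the shift, we have modulo $F_0$
\[
C_{12}t_k\equiv-qt_{k+1}-q^{-1}t_{k-1},\qquad t_kC_{12}\equiv-q^{-1}t_{k+1}-qt_{k-1}.
\]
Substitution gives \eqref{eq:K1}.

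Now draw $uv$ with no crossing in the annulus, and let $t_\pm$ be its two shifts. In the three terms of \eqref{eq:K2}, the curve $\gamma$ passes over four, two and none of the radial arcs. Modulo $F_1$,
\[
C_{12}uv\equiv-q^2t_+-q^{-2}t_-,\qquad uC_{12}v\equiv-t_+-t_-,\qquad uvC_{12}\equiv-q^{-2}t_+-q^2t_-.
\]
This gives \eqref{eq:K2}.
\end{proof}

\begin{prop}\label{prop:F1}
As an $F_0$-bimodule, $F_1$ is generated by $1$ and the $C_{2X}$ with $\emptyset\neq X\subset\{3,\dots,n\}$. If $C_3,\dots,C_n$ are specialized to invertible scalars, the sets $X$ with one element suffice.
\end{prop}
\begin{proof}
See Appendix \ref{app:F1}.
\end{proof}

The next result will be needed with a deformation parameter. Let $\cO$ be a commutative local $\bC$-algebra with residue field $\bC$, and let $\lambda\in\cO$ have residue $1$. Put
\begin{equation}
\theta_a=\lambda q^{2a+1}+\lambda^{-1}q^{-2a-1}.
\end{equation}
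Let $\cA$ be a quotient of $\cO\otimes\cS_n$ in which $\prod_{a\in J(j_1,j_2)}(C_{12}-\theta_a)=0$. The differences of these roots are units. So $C_{12}$ has spectral idempotents $e_a$, which are polynomials in $C_{12}$. We keep the notation $F_m$ for the $\cO$-span of the image of $F_m$. A \emph{path} of length $l$ is a product
\[
e_{a_0}u_1e_{a_1}u_2\cdots u_le_{a_l},\qquad u_i\in F_1,
\]
and it is \emph{closed} if $a_l=a_0$.

\begin{prop}\label{prop:path}
(a) If $|a-b|>1$, then $e_aF_1e_b=0$. If $a$ is not extremal, then
\begin{equation}
e_aF_1e_a\subset F_0e_a.\label{eq:flat}
\end{equation}

(b) A closed path lies in $F_0e_{a_0}$ if \eqref{eq:flat} holds for all of $a_0,\dots,a_l$. In particular, if \eqref{eq:flat} holds for the extremal spins of $J(j_1,j_2)$, then $e_a\cA e_a=F_0e_a$ for every $a$.
\end{prop}
\begin{proof}
Multiplying \eqref{eq:K1} by $e_a$ on the left and $e_b$ on the right gives
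\[
(\theta_b-\theta_{a+1})(\theta_b-\theta_{a-1})\,e_aue_b\in e_aF_0e_b=\delta_{ab}F_0e_a.
\]
An element of $\cO$ with non-zero residue is a unit, so (a) follows from \eqref{eq:N1}.

We prove (b) by induction on $l$. By (a) we may assume $|a_i-a_{i-1}|\leq1$ for all $i$. A step with $a_i=a_{i-1}$ lies in $F_0e_{a_i}$. Either it is the whole path, or it can be absorbed in a neighbouring step. If there is no such step and $l>0$, the closed path changes direction. It then has a factor $e_aue_bve_a$ with $b=a\pm1$. Apply \eqref{eq:K2} to $ue_b$ and $v$:
\[
\bigl(2\theta_a-(q^2+q^{-2})\theta_b\bigr)\,e_aue_bve_a\in e_aF_1e_a.
\]
The coefficient is $\pm(\theta_{b+1}-\theta_{b-1})$, a unit by \eqref{eq:N2}. So the path can again be shortened. Finally, the closed paths starting at $a$ span $e_a\cA e_a$, because $F_1$ generates $\cA$.
\end{proof}

\section{Relations in the Chern--Simons theory}\label{sec:CS}

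This section treats the generic and integer coupling cases together. Put $\Gamma_k=C_{1\dots k}$. Define $\cJ_1=\{j_1\}$ and $\cJ_k=\bigcup_{b\in\cJ_{k-1}}J(b,j_k)$, and let
\begin{equation}
e_{k,a}=\prod_{b\in\cJ_k\setminus\{a\}}\frac{\Gamma_k-\chi_b}{\chi_a-\chi_b}\in\cS_n\qquad(a\in\cJ_k).
\end{equation}

\begin{thm}\label{thm:CS}
In the generic case and at integer coupling, the ideal $\ker\rho_\bj$ of invisible elements of $\cS_n$ is generated by the relations
\begin{align}
&C_i=\chi_{j_i},&&1\leq i\leq n,\label{eq:CS1}\\
&e_{k-1,b}\,P_{b,j_k}(\Gamma_k)=0,&&2\leq k\leq n,\quad b\in\cJ_{k-1},\label{eq:CS2}\\
&e_{k,a}\,(\chi_0C_{kX}-C_kC_X)\,e_{k,a}=0,&&2\leq k<n,\quad a\in\cJ_k\text{ extremal},\label{eq:CS3}
\end{align}
where $X$ runs over the non-empty subsets of $\{k+1,\dots,n\}$.
\end{thm}
\begin{proof}
Relations \eqref{eq:CS1} and \eqref{eq:CS2} hold in $Z_\bj$ by the fusion rules. For \eqref{eq:CS3}, the loop of $C_{kX}$ crosses the cylinder around the first $k$ strands twice. On these two arcs, insert $1=f_2-\chi_0^{-1}U$, where $U$ is the cup-cap diagram. Between two copies of $e_{k,a}$, the term with $f_2$ is built from morphisms $V_a\otimes\operatorname{im}(f_2)\to V_a$. These vanish in $\cC$ since $a$ is extremal. The other term gives $\chi_0^{-1}C_kC_X$.

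Let $\cA$ be the quotient of $\cS_n$ by these relations. It surjects onto $Z_\bj$. By \eqref{eq:CS1}, \eqref{eq:CS2} and induction on $k$, the $e_{k,a}$ are the spectral idempotents of $\Gamma_k$ in $\cA$. For a sequence $c=(c_1,\dots,c_n)$ with $c_1=j_1$ and $c_k\in J(c_{k-1},j_k)$, put
\[
E_c^k=e_{1,c_1}\cdots e_{k,c_k},\qquad E_c=E_c^n.
\]
The $E_c$ are orthogonal idempotents with sum $1$. The algebra $Z_\bj$ is a product of matrix algebras indexed by $c_n$, and the images of the $E_c$ are its diagonal matrix units.

Let $\cS^{(k)}\subset\cA$ be the image of the skein algebra of the outside of the curve of $\Gamma_k$. It commutes with $E_c^k$. We claim that
\begin{equation}
E_c^k\cA E_c^k=E_c^k\cS^{(k)}.\label{eq:claim}
\end{equation}
This is clear for $k=1$. If it holds for $k-1$, then $E_c^{k-1}\cA E_c^{k-1}$ is a quotient of $\cS_{n-k+2}$. In this quotient $C_1$ and $C_2$ become the scalars $\chi_{c_{k-1}}$ and $\chi_{j_k}$. The element $C_{12}$ becomes $\Gamma_k$ and is annihilated by $P_{c_{k-1},j_k}$. By \eqref{eq:CS3} and Proposition \ref{prop:F1}, condition \eqref{eq:flat} holds for the extremal spins. Proposition \ref{prop:path} with $\cO=\bC$ now gives \eqref{eq:claim}.

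For $k=n$ we obtain $E_c\cA E_c=\bC E_c$. Since $\Gamma_n$ is central, $E_c\cA E_{c'}=0$ if $c_n\neq c'_n$. If $c_n=c'_n$, lift the two corresponding matrix units of $Z_\bj$ to $x\in E_c\cA E_{c'}$ and $y\in E_{c'}\cA E_c$. Then $yx=E_{c'}$, and every $z\in E_c\cA E_{c'}$ satisfies $z=(zy)x\in\bC x$. Hence $\dim\cA\leq\dim Z_\bj$.
\end{proof}

\section{Local relations in the Reshetikhin--Turaev construction}\label{sec:RT}

From now on $q$ is not a root of unity and $n\geq2$. We show that the relations of Theorem \ref{thm:CS}, which involve many strands, follow from a few simple ones.

\subsection{The ideal of a strand}

Let $\cK_i\subset\cS_n$ be the intersection of the ideals $\ker\rho_{\bj'}$ over all lists of spins $\bj'$ with $j'_i=j_i$. It consists of the relations caused by the spin of the $i$-th strand alone.

\begin{prop}\label{prop:sum}
Let $H\subset\{1,\dots,n\}$. If $\rho_{\bj'}(x)=0$ whenever $j'_i=j_i$ for all $i\in H$, then $x\in\sum_{i\in H}\cK_i$.
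\end{prop}
\begin{proof}
The ideal $\cK_i$ contains $C_i-\chi_{j_i}$ and all the $Y_{\bm,T}$ with $m_i>2j_i$. Modulo $\sum_{i\in H}\cK_i$, we can therefore write $x=\sum p_{\bm,T}Y_{\bm,T}$, where $m_i\leq2j_i$ for $i\in H$ and the $p_{\bm,T}$ are polynomials in the $C_k$, $k\notin H$. When the spins $j'_k$, $k\notin H$, are large, the images of these $Y_{\bm,T}$ are linearly independent by Proposition \ref{prop:Y}. Each $p_{\bm,T}$ thus vanishes on a product of infinite sets, and is zero.
\end{proof}

Two strands of equal spin can couple to spin $0$, which is extremal. The next proposition deals with this situation. As before, $e_a$ denotes a spectral idempotent of $C_{12}$.

\begin{prop}\label{prop:singlet}
Let $j_1=j_2$. In any quotient of $\cS_3$ where
\[
C_i=\chi_{j_i},\qquad P_{j_1,j_2}(C_{12})=P_{j_2,j_3}(C_{23})=0,\qquad e_0(C_{123}-\chi_{j_3})=0,
\]
one has $\chi_0\,e_0C_{23}e_0=\chi_{j_2}\chi_{j_3}e_0$.
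\end{prop}
\begin{proof}
See Appendix \ref{app:singlet}.
\end{proof}

\begin{prop}\label{prop:corner}
Let $\{i,p\}=\{1,2\}$ with $j_i\leq j_p$. Let $\cA$ be a quotient of $\cS_n$ in which $C_k=\chi_{j_k}$ for all $k$ and $P_{j_1,j_2}(C_{12})=0$. If $j_1=j_2$, assume also that $P_{j_2,j_k}(C_{2k})=0$ and $e_0(C_{12k}-\chi_{j_k})=0$ for all $k\geq3$. Then $e_a\cK_ie_a=0$ in $\cA$ for all $a\in J(j_1,j_2)$.
\end{prop}
\begin{proof}
Let $\cO$ be the ring of rational functions of $(\lambda,z_3,\dots,z_n)$ that are regular at the point $o=(1,\chi_{j_3},\dots,\chi_{j_n})$. The $z_k$ are units of $\cO$. Let $\widetilde\cA$ be the quotient of $\cO\otimes\cS_n$ by
\begin{equation}
C_i=\chi_{j_i},\qquad C_p=\theta_{j_p},\qquad C_k=z_k\quad(k\geq3),\qquad\prod_{a\in J(j_1,j_2)}(C_{12}-\theta_a)=0,\label{eq:def1}
\end{equation}
and, if $j_1=j_2$, by the following relations for $k\geq3$:
\begin{equation}
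e_0C_{2k}e_0=(\alpha C_k+\beta C_{12k})e_0,\qquad
\alpha=\frac{\theta_0C_1-\chi_0C_2}{\theta_0^2-\chi_0^2},\quad
\beta=\frac{\theta_0C_2-\chi_0C_1}{\theta_0^2-\chi_0^2}.\label{eq:def2}
\end{equation}
Here $C_1$ and $C_2$ stand for their values in \eqref{eq:def1}. The denominator has a simple zero at $\lambda=1$ and both numerators vanish there, so $\alpha,\beta\in\cO$. We use two kinds of specializations.

First, $\alpha+\beta=(C_1+C_2)/(\theta_0+\chi_0)$ takes the value $\chi_{j_2}/\chi_0$ at $o$. By Proposition \ref{prop:singlet}, applied to the holes $1,2,k$, the specialization of \eqref{eq:def2} at $o$ holds in $\cA$. So evaluation at $o$ gives a homomorphism $\widetilde\cA\to\cA$.

Second, let $h$ be a positive integer. Let $\bj'$ have $j'_i=j_i$, $j'_p=j_p+h$ and arbitrary other entries, and consider the point
\begin{equation}
\lambda=q^{2h},\qquad z_k=\chi_{j'_k}.\label{eq:points}
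\end{equation}
There $\theta_a=\chi_{a+h}$. Since $j_i\leq j_p$, we have $J(j'_1,j'_2)=J(j_1,j_2)+h$, so \eqref{eq:def1} holds in $\rho_{\bj'}$. To check \eqref{eq:def2}, take \eqref{eq:AW1} and \eqref{eq:AW3} for the holes $1,2,k$ and multiply on both sides by $e_0$:
\begin{equation}
\begin{aligned}
\theta_0\,e_0C_{2k}e_0+\chi_0\,e_0C_{1k}e_0&=(C_1C_k+C_2C_{12k})e_0,\\
\chi_0\,e_0C_{2k}e_0+\theta_0\,e_0C_{1k}e_0&=(C_2C_k+C_1C_{12k})e_0.
\end{aligned}\label{eq:compress}
\end{equation}
As $\chi_h^2\neq\chi_0^2$, this system can be solved, and it gives \eqref{eq:def2}.

Now let $x\in\cK_i$. By \eqref{eq:def2} and Proposition \ref{prop:F1}, the last statement of Proposition \ref{prop:path} applies to $\widetilde\cA$. Together with Proposition \ref{prop:Y}(b) for the outside of $\gamma$, it gives
\begin{equation}
e_axe_a=\sum p_{\bm,T}\,Y_{\bm,T}\,e_a\quad\text{in }\widetilde\cA,\qquad p_{\bm,T}\in\cO,\quad Y_{\bm,T}\in\cS_{n-1}.\label{eq:normal}
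\end{equation}
A derivation of \eqref{eq:normal} from the defining relations uses finitely many elements of $\cO$. So \eqref{eq:normal} holds in $\rho_{\bj'}$ at all the points \eqref{eq:points} outside some hypersurface. There the left side vanishes, because $j'_i=j_i$. The image of $e_a$ is $V_{a+h}\otimes V_{j'_3}\otimes\dots\otimes V_{j'_n}$, on which $\cS_{n-1}$ acts through $\rho_{(a+h,j'_3,\dots,j'_n)}$. If $h$ and the $j'_k$ are large, Proposition \ref{prop:Y}(a) forces all the $p_{\bm,T}$ to vanish at the point. Such points are Zariski dense, hence $p_{\bm,T}=0$. Therefore $e_axe_a=0$ in $\widetilde\cA$, and so in $\cA$.
\end{proof}

\subsection{A short list of relations}

For a spin $j$, define a polynomial $\Phi_j(x,y)$ by
\begin{equation}
\Phi_j(t+t^{-1},y)=\prod_{m=-j}^{j}\bigl(y-tq^{2m}-t^{-1}q^{-2m}\bigr),
\end{equation}
where $m$ increases by steps of $1$. Thus $\Phi_j(\chi_b,y)$ is a multiple of $P_{j,b}(y)$, and equals it if $b\geq j$.

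Let $r$ be the number of strands which carry the largest spin. After applying a braid, we may assume that they are the first $r$ strands. For $i<r$, let
\[
e_0(C_{i,i+1})=\prod_{a=1}^{2j_1}\frac{C_{i,i+1}-\chi_a}{\chi_0-\chi_a}.
\]

\begin{thm}\label{thm:RT}
Let $q$ not be a root of unity. The ideal $\ker\rho_\bj$ of invisible elements of $\cS_n$ is generated by the relations
\begin{align}
&C_i=\chi_{j_i},&&1\leq i\leq n,\label{eq:RT1}\\
&P_{j_i,j_k}(C_{ik})=0,&&1\leq i\leq r,\quad i<k\leq n,\label{eq:RT2}
\end{align}
together with the single relation
\begin{equation}
\Phi_{j_1}(C_{2\dots n},C_{1\dots n})=0\label{eq:RT3}
\end{equation}
if $r=1$, or with the three-strand relations
\begin{equation}
e_0(C_{i,i+1})\,(C_{i,i+1,k}-\chi_{j_k})=0,\qquad1\leq i<r,\quad k\neq i,i+1,\label{eq:RT4}
\end{equation}
if $r\geq2$.
\end{thm}
\begin{proof}
All these relations hold in $Z_\bj$ by the fusion rules. Let $\cA$ be the quotient of $\cS_n$ that they define. Put $H=\{2,\dots,n\}$ if $r=1$ and $H=\{1,\dots,n\}$ if $r\geq2$. Write $\cK_i$ also for its image in $\cA$, and let $\cN=\sum_{i\in H}\cK_i$.

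\emph{The ideal $\cN$ is nilpotent.} For each $i\in H$, there are orthogonal idempotents $e_a\in\cA$, depending on $i$, with
\begin{equation}
\sum_ae_a=1,\qquad e_a\cK_ie_a=0.\label{eq:corners}
\end{equation}
If $i>r$, this is Proposition \ref{prop:corner} after a braid has moved the curve of $C_{1i}$ to $\gamma$. If $i\leq r$, then $r\geq2$ and the strand $i$ has a neighbour among the first $r$ strands. We rotate this pair to the positions $1,2$ and apply the same proposition. Suppose there are $d$ idempotents in \eqref{eq:corners}. In a product of $d$ elements of $\cK_i$, insert $\sum e_a$ at both ends and between the factors. In each term some idempotent occurs twice, so the term vanishes. Thus $\cK_i^d=0$, and $\cN$ is a finite sum of nilpotent ideals.

\emph{The quotient $\cA/\cN$ is $Z_\bj$.} For $r\geq2$ this is Proposition \ref{prop:sum}. For $r=1$, we relabel cyclically, in this step only, so that the largest spin is $j_n$. Then $H=\{1,\dots,n-1\}$, and \eqref{eq:RT3} reads $\Phi_{j_n}(\Gamma_{n-1},\Gamma_n)=0$. We check the relations of Theorem \ref{thm:CS} in $\cA/\cN$. Relations \eqref{eq:CS2} with $k<n$ and relations \eqref{eq:CS3} do not involve $j_n$, and they are true for every spin on the last strand. The same holds for
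\[
e_{n-1,b}(\Gamma_{n-1}-\chi_b)=0,\qquad e_{n-1,b}\,\Phi_b(C_n,\Gamma_n)=0\qquad(b\in\cJ_{n-1}).
\]
By Proposition \ref{prop:sum}, all of them hold in $\cA/\cN$. It remains to obtain \eqref{eq:CS2} for $k=n$. If $b\leq j_n$, it is the second equation above. If $b>j_n$, it is the product of \eqref{eq:RT3} with $e_{n-1,b}$.

\emph{The ideal $\cN$ is zero.} The central element $\Gamma_n$ takes distinct values $\chi_\ell$ on the simple factors $Z_\ell$ of $Z_\bj$. By the first two steps, $\prod_\ell(\Gamma_n-\chi_\ell)$ is nilpotent in $\cA$. Hence $\cA$ is the product of the generalized eigenspaces $\cA_\ell$ of $\Gamma_n$, and $\cA_\ell\to Z_\ell$ is onto with nilpotent kernel. Fix $i\in H$ and $\ell$. Some idempotent of \eqref{eq:corners} has a component $e\in\cA_\ell$ with non-zero image in $Z_\ell$. Since $Z_\ell$ is simple, the ideal $\cA_\ell e\cA_\ell$ contains the unit of $\cA_\ell$ plus a nilpotent element. So it equals $\cA_\ell$, and
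\[
\cK_i\cA_\ell=\cA_\ell e\cA_\ell\,\cK_i\,\cA_\ell e\cA_\ell\subset\cA_\ell(e\cK_ie)\cA_\ell=0.
\]
It follows that $\cN=0$ and $\cA=Z_\bj$.
\end{proof}

\begin{rem}
If $j_1\geq j_2+\dots+j_n$, the proof does not use \eqref{eq:RT3}, which is then redundant. In general it cannot be replaced by relations on fewer strands. Take $\bj=(\frac n2-1,\frac12,\dots,\frac12)$ with $n\geq4$, and let $\mathcal I=(C_1-\chi_{j_1})+\sum_{i\geq2}\cK_i$. By the proof of Proposition \ref{prop:sum}, the $Y_{\bm,T}$ with $m_2,\dots,m_n\leq1$ form a basis of $\cS_n/\mathcal I$. The one with $\bm=(n-1,1,\dots,1)$ is invisible, so $\mathcal I\neq\ker\rho_\bj$. On a proper subset of the strands, however, the conditions $m_i\leq1$ for $i\geq2$ force $m_1\leq n-2=2j_1$. By Proposition \ref{prop:Y}, every relation on such a subset belongs to $\mathcal I$.
\end{rem}

\subsection{Connection with the braid group}

We use the following result of Chen \cite[Theorem 1.2(a)]{Chen}. If $n\geq4$ and $q+q^{-1}\neq0$, the ideal of relations between the generators $C_I$, $|I|\leq3$, of $\cS_n$ is generated by relations each involving at most six holes. Hence, by Theorem \ref{thm:RT}, whenever $r\geq2$ the algebra $Z_\bj$ has a presentation on these generators in which each relation involves at most six strands.

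When all the spins are equal to $s$, this can be stated in terms of braids. Let $\psi_n:\bC B_n\to\End_{\Usl}(V_s^{\otimes n})$ send the generators $\sigma_i$ to the braided $R$-matrices. This map is known to be onto \cite{LZ}, as the proof below also shows.

\begin{coro}\label{coro:braid}
Let $q$ not be a root of unity. For every spin $s$ and every $n\geq6$, the ideal $\ker\psi_n$ is generated by $\ker\psi_6\subset\bC B_6\subset\bC B_n$.
\end{coro}
\begin{proof}
Let $\bj=(s,\dots,s)$ and $\mathcal B=\bC B_n/(\ker\psi_6)$. Up to a common factor, $\psi_2(\sigma_1)$ acts on $V_a\subset V_s\otimes V_s$ by $(-1)^aq^{a(a+1)}$. These numbers are distinct, so the images of $\sigma_1$ and $C_{12}$ are polynomials in each other. Using also \eqref{eq:AW1} and $\chi_s\neq0$, we can choose $g_m\in\bC B_m$ with the same image as $C_{1\dots m}$, for $m=1,2,3$.

For a set $I$ with $m$ elements, let $\beta_I$ be the braid that takes the first $m$ strands to the positions in $I$. These strands do not cross one another, nor do the remaining ones. They pass all the remaining strands on the same side, chosen so that $\beta_I$ sends $C_{1\dots m}$ to $C_I$. For $m\leq3$, put $g_I=\beta_Ig_m\beta_I^{-1}$. Then $\psi_n(g_I)=\rho_\bj(C_I)$.

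Let $I\subset S$ with $|S|=6$, and let $I'\subset\{1,\dots,6\}$ give the position of $I$ in $S$. The braid $\beta_I^{-1}\beta_S\beta_{I'}$ involves only the $\sigma_k$ with $k>m$, so it commutes with $g_m$. Thus $g_I=\beta_Sg_{I'}\beta_S^{-1}$. A defining relation of $Z_\bj$ supported on $S$, evaluated on the $g_I$, is therefore conjugate to an element of $\ker\psi_6$. So $\rho_\bj(C_I)\mapsto g_I$ defines a homomorphism $Z_\bj\to\mathcal B$, which is a right inverse of the map induced by $\psi_n$. It is onto, because in $\mathcal B$ each $\sigma_i=\beta_{\{i,i+1\}}\sigma_1\beta_{\{i,i+1\}}^{-1}$ is a polynomial in $g_{\{i,i+1\}}$.
\end{proof}

\subsection{The case of three strands}

Let $n=3$ and $K=C_{123}$. Let $\widetilde C_{13}$ be defined by \eqref{eq:AW1} with $C_{12}$ and $C_{23}$ exchanged. Denote by $\overline{AW}(\bj)$ the quotient of $\saw(3)$ in which $C_i=\chi_{j_i}$, and in which each of the nine elements
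\[
K,\qquad x,\qquad K-x\qquad(x=C_{12},\,C_{23},\,C_{13},\,\widetilde C_{13})
\]
is annihilated by the minimal polynomial of its image in $Z_\bj$. Conjecture 4.1 of \cite{CVZ2}, stated for $q$ not a root of unity, asserts that $\overline{AW}(\bj)\to Z_\bj$ is an isomorphism.

\begin{thm}\label{thm:conj}
For any three spins, the conjecture holds for every transcendental $q$, and for all but finitely many $q$ that are not roots of unity. It fails for $\bj=(1,1,1)$ and $q^2+q^{-2}=-\frac12$, although such a $q$ is not a root of unity.
\end{thm}
\begin{proof}
Let $q$ be transcendental. We derive the relations of Theorem \ref{thm:RT} without using $\widetilde C_{13}$. We may therefore rotate the labels, and assume that the strands of largest spin come first. Relations \eqref{eq:RT1} and \eqref{eq:RT2} are given.

Let $\{i,k,l\}=\{1,2,3\}$. In $\overline{AW}(\bj)$, the commuting elements $C_{ik}$ and $K$ are diagonalizable. A joint eigenvalue $(\chi_a,\chi_\ell)$ satisfies $\ell-a-j_l\in\mathbb Z$. It also satisfies $\chi_\ell-\chi_a=\chi_{\ell'}-\chi_{a'}$ for some spins with $\ell'\in J(a',j_l)$. The numbers $\chi_b$ are linearly independent over $\mathbb Q$, hence
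\begin{equation}
\ell\in J(a,j_l)\qquad\text{or}\qquad\ell=a.\label{eq:alt}
\end{equation}
In both cases $\Phi_{j_l}(\chi_a,\chi_\ell)=0$. This proves \eqref{eq:RT3}.

For \eqref{eq:RT4}, it is enough by rotation to prove $e_0(C_{12})(K-\chi_{j_3})=0$ when $j_1=j_2=j$. By \eqref{eq:alt}, we only have to exclude the joint eigenvalue $(\chi_0,\chi_0)$ of $(C_{12},K)$ when $j_3>0$. The ordered monomials in $C_{12},C_{23},C_{13},K$ span $\overline{AW}(\bj)$, so this algebra has finite dimension. Let $M$ be the eigenspace $K=\chi_0$ in its regular representation. By \eqref{eq:alt}, the eigenvalues of $C_{23}$ and $C_{13}$ on $M$ lie in $\{\chi_j,\chi_0\}$. Those of $C_{12}$ are $\chi_{j_3}$ and $\chi_0$, with some multiplicities $\mu,\mu_0\geq0$. Adding \eqref{eq:AW1} and \eqref{eq:AW3} and multiplying on both sides by $e_a$ gives, on $M$,
\[
(\chi_a+\chi_0)\,e_a(C_{23}+C_{13})e_a=2\chi_j(\chi_{j_3}+\chi_0)e_a.
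\]
Consequently
\[
\Tr_M(C_{23}+C_{13})=(2\mu+\mu_0)\chi_j+\mu_0\,\chi_j\chi_{j_3}/\chi_0.
\]
The left side is an integer combination of $\chi_j$ and $\chi_0$. The function $\chi_j\chi_{j_3}/\chi_0$ has degree $2j+2j_3+1>2j+1$ in $q$. So $\mu_0=0$, and the conjecture holds for transcendental $q$.

We have expressed the finitely many relations of Theorem \ref{thm:RT} through the defining relations of $\overline{AW}(\bj)$. By linear algebra, the coefficients can be taken in $\mathbb Q(q)$. These identities can be specialized at any value of $q$ which is neither a root of unity nor one of finitely many poles. The minimal polynomials for transcendental $q$ specialize to multiples of those for the new value. Hence the conjecture holds there too.

Finally, let $\bj=(1,1,1)$ and $u=q^2+q^{-2}$, so that $\chi_1=\chi_0(u-1)$ and $\chi_2=\chi_0(u^2-u-1)$. The scalars
\[
C_1=C_2=C_3=\chi_1,\qquad C_{12}=C_{13}=\widetilde C_{13}=K=\chi_0,\qquad C_{23}=\chi_2
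\]
define a representation of $\saw(3)$. Indeed, both sides of each of \eqref{eq:AW1}--\eqref{eq:AW3} equal $(q-q^{-1})\chi_0^2u(u-1)$, and both sides of \eqref{eq:AW4} equal $-\chi_0^2(u-1)(u^3-1)$. Eight of the nine polynomial conditions hold for every $q$, since $0=\chi_1-\chi_1$ is an eigenvalue of each $K-x$ in $Z_\bj$. If $u=-\frac12$, then $K-C_{23}=\chi_0-\chi_2=\chi_2-\chi_1$, so the ninth holds as well. This representation does not factor through $Z_\bj$, where $K=\chi_0$ forces $C_{12}=\chi_1$. As $-\frac12$ is not an algebraic integer, $q$ is not a root of unity.
\end{proof}

In particular, the verification for three spins $1$ in \cite{CVZ2} has to be understood for $q$ outside a finite set. Theorem \ref{thm:RT} has no such exception.

\section{Conclusion}\label{sec:concl}

The AW relations found in \cite{CVZ} have been completed to a full description of the combinations of AW diagrams that the CS and RT invariants cannot detect. The description covers any number of strands and any spins, for $q$ not a root of unity and at integer coupling. In the first case it is a presentation of the centralizer of $\Usl$ in an arbitrary tensor product of spin representations, as a quotient of the skein algebra.

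Several questions are left open. We have not determined the exceptional values of $q$ in Theorem \ref{thm:conj}, nor whether six is the best bound in Corollary \ref{coro:braid}. The proof of Proposition \ref{prop:two} takes place in an annulus, so it may help to find the kernels of the corresponding representations for surfaces of higher genus. The case of the gauge group $SU(3)$, also raised in \cite{CVZ}, would need a substitute for these two identities.

\appendix

\section{Proof of Proposition \ref{prop:F1}}\label{app:F1}

We express twists of curves through products, a device found in \cite{BP,San}. Let two simple closed curves $\delta$ and $u$ meet transversally in two points. A neighbourhood of their union is a sphere with four holes. Resolving the two crossings gives
\begin{equation}
\begin{aligned}
C(\delta)C(u)&=-qC(u')-q^{-1}C(u'')+\omega,\\
C(u)C(\delta)&=-q^{-1}C(u')-qC(u'')+\omega.
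\end{aligned}\label{eq:prod}
\end{equation}
Here $u'$ and $u''$ are the two half twists of $u$ along $\delta$ in this sphere, and $\omega$ is the sum of the two products of opposite boundary curves.

Let $N$ be the $F_0$-bimodule generated by $1$ and the $C_{2X}$. Since $q^4\neq1$, equations \eqref{eq:prod} imply
\begin{equation}
C(\delta)\in F_0\ \text{ and }\ C(u),\omega\in N\quad\Longrightarrow\quad C(u'),C(u'')\in N.\label{eq:impl}
\end{equation}

The bimodule $F_1$ is generated by $1$ and the simple closed curves that meet $\gamma$ twice and cannot be isotoped off it. Such a curve encloses exactly one of the holes $1,2$ and at least one other hole. Comparing the four complementary regions, we see that it is the image of the curve of some $C_{2X}$ under a braid that preserves $\gamma$. These braids form the centralizer of $\sigma_1$, which is generated by $\sigma_1,\sigma_3,\dots,\sigma_{n-1}$ and the Dehn twist $\tau=\sigma_1^2\sigma_2\sigma_1^2\sigma_2$ along the curve of $C_{123}$ \cite{FRZ}. They preserve $F_0$. It therefore suffices to show that $g^{\pm1}(C_{2X})\in N$ for each of these generators $g$. Let $u$ be the curve of $C_{2X}$.

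For $g=\sigma_1$, apply \eqref{eq:impl} with $\delta=\gamma$. Here $\omega=C_2C_{12X}+C_1C_X\in F_0$.

Let $g=\sigma_k$ with $k\geq3$. If $X$ contains both or neither of $k,k+1$, then $g$ fixes $u$. Otherwise write $\{k,k+1\}=\{l,l'\}$ with $l\in X$. Apply \eqref{eq:impl} with $C(\delta)=C_{k,k+1}$ and $\omega=C_lC_{2X\cup\{l'\}}+C_{l'}C_{2X\setminus\{l\}}\in N$.

Let $g=\tau$ and $C(\delta)=C_{123}$. If $X=\{3\}$, then $\tau$ fixes $u$. Otherwise $u$ meets $\delta$ in two points. If $3\in X$, the four boundary curves give $C_{23}$, $C_1$, $C_{X\setminus\{3\}}$ and $C_{12X}$. If $3\notin X$, they give one of $\sigma_1^{\pm1}(C_{23})$, together with $C_2$, $C_X$ and $C_{123X}$. In both lists the first element is in $N$ and the others are in $F_0$. So the product of any two different members of a list is in $N$, and \eqref{eq:impl} gives $C(u'),C(u'')\in N$. The pairs $(\delta,u')$ and $(\delta,u'')$ have the same four boundary curves, and their resolutions are $u$ and $\tau^{\pm1}(u)$. A second use of \eqref{eq:impl} gives $\tau^{\pm1}(C_{2X})\in N$. Hence $N=F_1$.

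For the last statement, let $|X|\geq2$, $k=\min X$ and $X'=X\setminus\{k\}$. Relation \eqref{eq:AW1} for the sets $\{2\},\{k\},X'$ reads
\[
(q-q^{-1})C_kC_{2X}=[C_{2k},C_X]_q+(q^2-q^{-2})C_{2X'}-(q-q^{-1})C_2C_{X'}.
\]
If $C_k$ is an invertible scalar, induction on $|X|$ concludes the proof.

\section{Proof of Proposition \ref{prop:singlet}}\label{app:singlet}

The central element $C_{123}-\chi_{j_3}$ annihilates $e_0$. Setting it to zero is therefore injective on the elements of the form $e_0xe_0$. So it suffices to work in the quotient $\Lambda$ of $\cS_3$ by
\[
C_i=\chi_{j_i},\qquad C_{123}=\chi_{j_3},\qquad P_{j_1,j_2}(C_{12})=P_{j_2,j_3}(C_{23})=0.
\]
Put $B=C_{23}$, $D=C_{13}$ and $w=\chi_{j_2}\chi_{j_3}/\chi_0$, so that $\omega_{13}=\omega_{23}=2\chi_0w$. Define
\[
\varepsilon=e_0Be_0-we_0,\qquad v=e_0Be_1Be_0,
\]
with $e_1=0$ if $j_1=0$. We must show that $\varepsilon=0$. The algebra $\Lambda$ acts on $L=\Hom_\cC(V_{j_3},V_{j_1}\otimes V_{j_2}\otimes V_{j_3})$. On $L$ we have $e_0\neq0$, and $\varepsilon=0$ by \eqref{eq:CS3}.

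We first prove that $\varepsilon^2=0$. Relation \eqref{eq:AW1} gives
\[
e_0De_0=we_0-\varepsilon,\qquad e_1De_0=-q^2e_1Be_0,\qquad e_0De_1=-q^{-2}e_0Be_1.
\]
We identify the scalars with multiples of $e_0$. By Proposition \ref{prop:path}(a),
\begin{align*}
e_0BDe_0&=w^2-\varepsilon^2-q^2v,& e_0B^2e_0&=(w+\varepsilon)^2+v,\\
e_0DBe_0&=w^2-\varepsilon^2-q^{-2}v,& e_0D^2e_0&=(w-\varepsilon)^2+v.
\end{align*}
Multiply \eqref{eq:AW2} and \eqref{eq:AW4} on both sides by $e_0$. In \eqref{eq:AW4}, the coefficient of $\varepsilon$ is $2w(q^{-2}-q^2)+2\chi_0w(q-q^{-1})=0$, and those of $\varepsilon^2$ and $v$ are $q^{-2}-1$ and $q^{-2}-q^4$. The two relations thus give
\[
\varepsilon^2+[3]_q\,v\in\bC e_0,\qquad\varepsilon^2+q^2[3]_q\,v\in\bC e_0.
\]
So $\varepsilon^2$ and $v$ are scalars. Evaluating on $L$ shows that $\varepsilon^2=0$.

Now consider the formal series $G(z)=\sum_{m\geq0}e_0B^me_0\,z^{-m-1}$. Expand $e_0B^me_0$ into paths, and cut each path at its visits to the spin $0$. A piece is either $e_0Be_0=w+\varepsilon$ or of the form $e_0Be_1xe_1Be_0$, where $x$ is a closed path that avoids the spin $0$. In $\Lambda$ one has $F_0e_1=\bC e_1$. By Proposition \ref{prop:path}(b), a piece of the second kind is thus a multiple of $v$, hence a scalar. Therefore, for some $g(z)\in z^{-1}\bC[[z^{-1}]]$,
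\[
G=\frac1{z-w-g(z)-\varepsilon}=G_0+\varepsilon G_0^2,\qquad G_0=\frac1{z-w-g(z)}\in z^{-1}\bC[[z^{-1}]].
\]

Let $P=P_{j_2,j_3}$. Since $P(B)=0$, the series $PG$ is a polynomial in $z$. Evaluating on $L$ shows that $PG_0$ is a polynomial, and so $\varepsilon PG_0^2$ is one too. The series $G_0$ is then a non-zero rational function that vanishes at infinity, so it has a pole. As $P$ has simple roots, $PG_0^2$ also has a pole. Its expansion at infinity therefore contains a negative power of $z$ with a non-zero coefficient. This forces $\varepsilon=0$.

\end{document}
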